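# Valuation bases and linear disjointness from immediate extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vs-defectless (separated) extension of a valued field $K$ is linearly disjoint from every immediate extension of $K$. Delon, and Blaszczok, Cubides Kovacsics and Kuhlmann, proved the converse for certain classes of base fields. We prove that the converse holds for all extensions of $K$ if and only if $K$ is henselian and defectless. We prove a stronger version for individual finite-dimensional subspaces, with the optimal hypothesis in each dimension, and we settle the same question for extensions with cofinal value group. As a consequence, over a henselian defectless field, the algebraic closure of a vs-defectless extension is vs-defectless. We also construct algebraically maximal fields of rank one with separable defect extensions, answering a question of Kuhlmann.

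## 1. Introduction

Valuations are written additively and may have any rank. For a valued field $K$ we write $vK$, $Kv$, $\mathcal O_K$ and $\widehat K$ for its value group, residue field, valuation ring and completion. We write $\widetilde K$ for its algebraic closure, equipped with an extension of $v$.

Let $L|K$ be an extension of valued fields. Nonzero elements $b_1,\dots,b_r\in L$ are *$K$-valuation independent* if $v(\sum\lambda_ib_i)=\min_i v(\lambda_ib_i)$ for all $\lambda_i\in K$. A *valuation basis* of a $K$-subspace is a basis with this property. A *best approximation* to $a$ in a subspace $W$ is an element $w\in W$ maximizing $v(a-w)$. As in [BCK], consider the following conditions.

- **(A)** $L|K$ is *vs-defectless*: every finite-dimensional $K$-subspace of $L$ has a valuation basis.
- **(B)** Every element of $L$ has a best approximation in every finite-dimensional $K$-subspace of $L$.
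- **(C)** $L$ is linearly disjoint over $K$ from every immediate extension of $K$, in every common valued extension.

### Previously known results

Delon [D] proved (B)⇒(A)⇒(C). She also stated (C)⇒(A) for algebraically maximal Kaplansky fields $K$; a gap in her proof was repaired in [BCK]. In that paper, Blaszczok, Cubides Kovacsics and Kuhlmann proved (A)⇒(B), which was obtained independently by Rioux. They proved (C)⇒(A) in each of the following cases.

1. $K$ belongs to an elementary class $\mathcal K$ with three properties [BCK, Theorem 4.4]:
   - (P1) members are existentially closed in their maximal immediate extensions;
   - (P2) these extensions belong to $\mathcal K$;
   - (P3) if $F$ is relatively algebraically closed in $F'\in\mathcal K$ and $F'|F$ is immediate, then $F\in\mathcal K$.

   This covers tame fields and henselian finitely ramified fields.
2. $\widehat K$ is maximal and $vK$ is cofinal in $vL$ [BCK, Theorem 4.5].
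3. $K$ is a Kaplansky field and $L|K$ is algebraic [BCK, Theorem 4.8].

They also showed that if $K$ is not algebraically maximal, then (C)⇒(A) fails for some $L$ [BCK, Proposition 3.5]. Vs-defectless extensions have since been used in the model theory of pairs of valued fields, for example in [CHY]. I know of no later result closing the gap between these necessary and sufficient conditions.

### New results

**Theorem 1.** *Let $K$ be a valued field. Conditions (A), (B) and (C) are equivalent for every extension $L|K$ if and only if $K$ is henselian and defectless.*

This strictly enlarges case 1. For example, it applies to every valued field elementarily equivalent to $\mathbb F_p((t))$, whereas no class satisfying (P1)–(P3) contains such a field (Remark 7.1).

We deduce Theorem 1 from a finer statement. Say that a finite-dimensional $K$-subspace $V\subseteq L$ *satisfies (C)* if $\dim_M MV=\dim_KV$ for every immediate extension $M$ of $K$ inside any valued extension of $L$. Consider the following property of $K$.

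- **(D$_n$)** Every $K$-subspace of $\widetilde K$ of dimension at most $n$ has a valuation basis.

This does not depend on the extension of $v$ to $\widetilde K$, because all extensions are conjugate. By [BCK, Proposition 3.1 and Corollary 3.3], $K$ is henselian and defectless if and only if it satisfies (D$_n$) for all $n$.

**Theorem 2.** *For a valued field $K$ and $n\ge1$, the following are equivalent.*

- *(i) $K$ satisfies (D$_n$).*
- *(ii) For every extension $L|K$, a subspace $V\subseteq L$ of dimension at most $n$ has a valuation basis if and only if it satisfies (C).*
- *(iii) For every extension $L|K$ satisfying (C), every subspace of $L$ of dimension at most $n$ has a valuation basis.*

*If these hold, it suffices in (ii) to test the $K$-isomorphic copies of one arbitrarily chosen maximal immediate extension of $K$.*

Statement (ii) goes beyond [BCK] even for tame fields: if $V$ has no valuation basis, it produces a new linear relation within $V$ itself.

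A *compositum* of valued extensions $L$ and $M$ of $K$ is a valued field generated by $K$-embedded copies of $L$ and $M$. Isomorphisms of composita are required to respect both embeddings.

**Theorem 3.** *Let $K$ be henselian and defectless, let $M$ be a maximal immediate extension of $K$, and let $L|K$ be any extension. The following are equivalent.*

- *(a) $L|K$ is vs-defectless.*
- *(b) $\widetilde L|K$ is vs-defectless.*
- *(c) $L$ and $M$ are algebraically independent over $K$ in every compositum.*
- *(d) Every compositum of $L$ and $M$ is an immediate extension of $L$.*
- *(e) All composita of $L$ and $M$ are isomorphic.*

The next theorem gives the optimal form of case 2.

**Theorem 4.** *Let $K$ be nontrivially valued. Restrict (ii) and (iii) of Theorem 2 to extensions with $vK$ cofinal in $vL$. Then each is equivalent to (D$_n$) for $\widehat K$. In particular, (C)⇒(A) holds for all such extensions if and only if $\widehat K$ is henselian and defectless.*

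Finally, we separate the hypotheses by examples.

**Theorem 5.** *Let $p$ be a prime.*

- *(a) A valued field satisfies (D$_2$) if and only if it is algebraically maximal.*
- *(b) For each $n\geq1$ there is a discretely valued field of characteristic $p$ satisfying (D$_n$) but not (D$_{n+1}$).*
- *(c) Both in characteristic $p$ and in mixed characteristic $(0,p)$, there is an algebraically maximal field with value group $\mathbb Q$ that has a separable extension of degree $p^2$ and defect $p$. This extension satisfies (C) but not (A).*

Kuhlmann [Ku2] constructs algebraically maximal fields of rank two with separable defect extensions, and asks whether examples of rank one exist. Part (c) answers this question. Related work of Silva de Souza and Spivakovsky [SS] concerns simple defect extensions of algebraically maximal fields. I have not determined whether their construction also yields the characteristic $p$ case of (c).

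The main step in the proof of Theorem 2 is Proposition 3.2: a polynomial with no zero on an immediate type over an algebraically closed field has constant value on that type. We apply this over $\widetilde K$ and descend to $K$ by linear algebra. Only linear inequalities have to be descended, so no existential closedness assumption on $K$ is needed.

## 2. Tools

We use the following facts about a finite-dimensional $K$-subspace $V$ of a valued extension of $K$.

- **(V1)** If $V$ has a valuation basis, then every $a\in V$ has a best approximation in every subspace of $V$ [BCK, Lemma 2.14 and Corollary 2.11].
- **(V2)** If $V$ has no valuation basis, there are valuation independent $b_1,\dots,b_r\in V$, with $r<\dim V$, and an element $a\in V$ with no best approximation in $\sum Kb_i$. To see this, take a maximal valuation independent family and apply [BCK, Corollary 2.17].
- **(V3)** A $K$-valuation independent family is $M$-valuation independent for every immediate extension $M|K$, in every common valued extension [BCK, Proposition 2.26].
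- **(V4)** If the $b_i$ are valuation independent and $v(b_i'-b_i)>vb_i$ for all $i$, then the $b_i'$ are valuation independent. This follows directly from the ultrametric inequality.

We also use three theorems.

**Baur's theorem** (see [BCK, Theorems 4.1 and 3.4]). Every extension of a maximal valued field satisfies (A), and hence (B).

**Henselian rationality** (Kuhlmann [Ku1, Theorem 1.2]; see [DL] for another proof). Let $k$ be an algebraically closed valued field, and let $F|k$ be a finitely generated immediate extension of transcendence degree one. Then $F$ lies in the henselization $k(x)^h$ for some $x\in F$.

**Robinson's theorem** ([R]; see also [HHM]). The theory of algebraically closed nontrivially valued fields eliminates quantifiers in the language of rings with the relation $vx\le vy$. Its completions are determined by the characteristics of the field and of the residue field.

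We work in a sufficiently saturated and strongly homogeneous algebraically closed nontrivially valued field $\Omega$, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. All other fields are small relative to $\Omega$. Every valued extension of a subfield $k\subseteq\Omega$ embeds in $\Omega$ over $k$. Automorphisms are automorphisms of valued fields, and "definable" without qualification allows parameters from $\Omega$.

For $c\in\Omega^r$ put
$$P(c/k)=\{\sigma c:\sigma\in\operatorname{Aut}(\Omega/k)\}.$$
This is the set of realizations of the type of $c$ over $k$. By quantifier elimination, $c'\in P(c/k)$ exactly when $c\mapsto c'$ induces an isomorphism of valued fields $k(c)\to k(c')$ over $k$. Saturation and model completeness give:

- **(M1)** A definable set containing $P(c/k)$ contains a $k$-definable set containing $c$.
- **(M2)** If $k$ is algebraically closed and nontrivially valued, every nonempty $k$-definable subset of $\Omega^r$ meets $k^r$.

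## 3. Polynomials without zeros on an immediate type

We begin with a form of the classical fact that an invertible analytic function on a disc has constant absolute value. For a general theory of algebraic functions on discs in arbitrary rank, see [DL].

**Lemma 3.1.** *Let $h=\sum_jh_j(T)Y^j\in\mathcal O[T,Y]$, where $h_0\in\mathfrak m[T]$ and $h_1\in1+\mathfrak m[T]$. For $t\in\mathcal O$, let $y(t)$ be the unique root of $h(t,Y)$ in $\mathfrak m$, given by Hensel's lemma. If $G\in\Omega[T,Y]$ and $G(t,y(t))\ne0$ for all $t\in\mathcal O$, then $vG(t,y(t))$ is independent of $t\in\mathcal O$.*

*Proof.* For bounded degrees of $h$ and $G$, the assertion is a first-order sentence. By Robinson's theorem, it suffices to prove it in a complete algebraically closed field $C$ of rank one with the same characteristics as $\Omega$.

Let $A=C\langle T\rangle$ be the Tate algebra, and let $A^\circ$ be its unit ball for the Gauss norm. Choose $\pi\in C^\times$ with $v\pi>0$ such that $h_0$ and $h_1-1$ lie in $\pi A^\circ$. The ring $A^\circ$ is $\pi$-adically complete, so Hensel's lemma gives $\eta\in\pi A^\circ$ with $h(T,\eta)=0$. By uniqueness, $\eta(t)=y(t)$ for all $t\in\mathcal O_C$.

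Thus $g=G(T,\eta)\in A$ has no zero in $\mathcal O_C$. By Weierstrass preparation [BGR, 5.2.2], $g$ is a unit times a monic polynomial in $\mathcal O_C[T]$. All roots of that polynomial lie in $\mathcal O_C$, so it equals $1$. Every unit of $A$ has the form $\lambda(1+H)$, with $\lambda\in C^\times$ and $H$ of Gauss norm less than $1$ [BGR, 5.1.3]. Hence $vg(t)=v\lambda$ for all $t\in\mathcal O_C$. ∎

**Proposition 3.2.** *Let $k\subseteq\Omega$ be algebraically closed, and let $c\in\Omega^r$ be such that $k(c)|k$ is immediate. If $f\in\Omega[X_1,\dots,X_r]$ has no zero on $P(c/k)$, then $vf$ is constant on $P(c/k)$.*

Note that the coefficients of $f$ are arbitrary elements of $\Omega$.

*Proof.* We use induction on $d=\operatorname{trdeg}k(c)|k$, for all $k$ simultaneously. If $d=0$, then $P(c/k)=\{c\}$. If $d>0$, then $k$ has a proper immediate extension and is therefore nontrivially valued.

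**The case $d=1$.** Put $F=k(c)$, and choose $x\in F$ with $F\subseteq k(x)^h$. Then $F|k(x)$ is finite and separable.

*Step 1: a Hensel generator.* Let $\tau_1=\mathrm{id},\tau_2,\dots,\tau_N$ be the $k(x)$-embeddings of $F$ in $\Omega$. Since $k(x)^h$ is the decomposition field, $v\circ\tau_j\neq v$ on $F$ for $j>1$. By the approximation theorem for the extensions of a valuation [EP, §3.2], there is $y\in F$ with
$$vy>0,\qquad v(\tau_jy-1)>0\quad(j>1).$$
Only $\tau_1$ fixes $y$, so $F=k(x)[y]$. The minimal polynomial $\prod_j(Y-\tau_jy)$ reduces to $Y(Y-1)^{N-1}$.

Since $vk(x)=vk$, we can clear the denominators of this polynomial by an element of $k[x]$ of value $0$. We obtain $h=\sum_j h_j(X)Y^j\in k[X,Y]$ with
$$h(x,y)=0,\qquad vh_j(x)\ge0\ \text{ for all } j,\qquad vh_0(x)>0,\qquad vh_1(x)=0.$$
Write $c_i=p_i(x,y)/q(x)$ with $p_i\in k[X,Y]$ and $0\ne q\in k[X]$.

*Step 2: the type of $x$.* For $e\in k$ let
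$$B_e=\{t\in\Omega:v(t-e)\ge v(x-e)\}.$$
These balls are $k$-definable and contain $x$, so they form a chain. Since $k(x)|k$ is immediate, $x$ has no best approximation in $k$. Thus for each $\rho\in k$ there is $e\in k$ with $v(x-e)>v(x-\rho)$, and then $v(t-\rho)=v(x-\rho)$ for all $t\in B_e$. Polynomials over $k$ split into linear factors, so it follows that
$$\bigcap_{e\in k}B_e=P(x/k).$$

*Step 3: a parametrization.* Take any $e\in k$ such that $v(x-e)>v(x-\rho)$ for every root $\rho$ of $q$ and of the nonzero $h_j$. Take $s\in k$ with $vs=v(x-e)$, so that $B_e=e+s\mathcal O$. Factoring into linear terms shows that each of these polynomials $g$ satisfies
$$g(e+sT)\in g(e)\,(1+\mathfrak m[T]).$$
In particular, $vg$ is constant on $B_e$ and equals $vg(x)$. Hence $h(e+sT,Y)/h_1(e)$ satisfies the hypotheses on $h$ in Lemma 3.1.

For $t\in B_e$, let $y(t)$ be the unique root of $h(t,Y)$ in $\mathfrak m$, and put
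$$\varphi(t)=\big(p_i(t,y(t))/q(t)\big)_{i\le r}.$$
The map $\varphi$ is $k$-definable and $\varphi(x)=c$. Therefore $\varphi(P(x/k))=P(c/k)$.

The definable set $\{t\in B_e:f(\varphi(t))=0\}$ misses the intersection of our chain of balls. By saturation it misses one of them. After passing to a smaller $B_e$, we may therefore assume that $f\circ\varphi$ has no zero on $B_e$.

Now $q(t)^{\deg f}f(\varphi(t))$ is a polynomial in $t$ and $y(t)$. By Lemma 3.1 its value is constant on $B_e$. Since $vq$ is also constant there, $vf$ is constant on $\varphi(B_e)\supseteq P(c/k)$.

**The case $d\ge2$.** The group $vk$ is divisible and the field $kv$ is algebraically closed, so $\widetilde{k(c)}|k$ is immediate. Choose an algebraically closed intermediate field $k_1$ of transcendence degree one over $k$. Then $k_1(c)|k_1$ is immediate of transcendence degree $d-1$. By (M1), there is a $k$-definable set $D\ni c$ on which $f$ has no zero.

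Let $\sigma\in\operatorname{Aut}(\Omega/k)$. By induction, $vf$ is constant on each of the sets $P(c/k_1)$ and $P(\sigma c/\sigma k_1)=\sigma P(c/k_1)$. Thus the definable set
$$D\ \cap\ \{z:vf(z)=vf(c)\}\ \cap\ \sigma^{-1}\{z:vf(z)=vf(\sigma c)\}$$
contains $P(c/k_1)$. By (M1) and (M2), it contains a point $e\in k_1^r$.

We have $P(e/k)\subseteq D$, and $k(e)|k$ is immediate of transcendence degree at most one. The cases already proved give $vf(e)=vf(\sigma e)$. Hence
$$vf(c)=vf(e)=vf(\sigma e)=vf(\sigma c).\qquad∎$$

## 4. Making approximate linear relations exact

An *affine polynomial* is a polynomial of degree at most one. The first lemma replaces a type by finitely many linear inequalities. It uses the familiar triangularization of definable $\mathcal O$-modules (compare [HHM]).

**Lemma 4.1.** *Let $k$ be algebraically closed and nontrivially valued, and let $c\in\Omega^r$ satisfy $vk(c)=vk$. Let $f$ be an affine polynomial over $\Omega$, let $\gamma\in v\Omega$, and suppose that $vf\ge\gamma$ on $P(c/k)$. Then there are affine polynomials $\ell_1,\dots,\ell_r$ over $k$ such that, for all $z\in\Omega^r$,*
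$$v\ell_j(z)\ge v\ell_j(c)\ \text{ for all }j\quad\Longrightarrow\quad vf(z)\ge\gamma.$$

*Proof.* After scaling $f$, assume $\gamma=0$. By (M1) and (M2), there are a $k$-definable set $D\ni c$ with $f(D)\subseteq\mathcal O$ and a point $e_0\in D\cap k^r$.

Let $N$ be the set of $w\in\Omega^r$ such that $\lambda(w)\in\mathcal O$ for every linear form $\lambda$ over $\Omega$ satisfying $\lambda(D-e_0)\subseteq\mathcal O$. This is a $k$-definable $\mathcal O$-module containing $c-e_0$. The linear part of $f$ is one of these forms $\lambda$, so
$$f(e_0+N)\subseteq\mathcal O.$$

Let $0\ne w\in N\cap k(c)^r$, and let $w_j$ be its last nonzero coordinate. Choose $s\in k$ with $vs=vw_j$. Then $N$ contains $(s/w_j)w$, whose coordinates from the $j$th onward are $s,0,\dots,0$. By (M2), $N$ contains a vector $e\in k^r$ with the same property. The vector $w-(w_j/s)e$ lies in $N\cap k(c)^r$, and its coordinates vanish from the $j$th onward.

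Applying this repeatedly, starting from $c-e_0$, gives
$$c=e_0+\sum_{j=1}^m\mu_je_j,$$
where $\mu_j\in\mathcal O$ and $e_1,\dots,e_m\in N\cap k^r$ are linearly independent. Extend $e_1,\dots,e_m$ to a basis of $k^r$, and let $\ell_j(z)$ be the $j$th coordinate of $z-e_0$ in this basis. Then $\ell_j(c)\in\mathcal O$ for $j\le m$, and $\ell_j(c)=0$ for $j>m$. So the stated inequalities force $z\in e_0+N$. ∎

The second lemma descends from $\widetilde K$ to $K$.

**Lemma 4.2.** *Let $K$ satisfy (D$_{r+1}$), let $M|K$ be an immediate extension in $\Omega$, and let $c\in M^r$. For any finitely many affine polynomials $\ell_j\in\widetilde K[X_1,\dots,X_r]$, there is $z\in K^r$ with $v\ell_j(z)\ge v\ell_j(c)$ for all $j$.*

*Proof.* The $r+1$ coefficients of $\ell_j$ span a $K$-subspace of $\widetilde K$. It has a valuation basis $(w_{js})_s$. Write $\ell_j=\sum_sw_{js}g_{js}$ with each $g_{js}$ affine over $K$. By (V3),
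$$v\ell_j(z)=\min_s\big(vw_{js}+vg_{js}(z)\big)\qquad\text{for all }z\in M^r.$$
It therefore suffices to prove the lemma for the $g_{js}$. So assume that all $\ell_j$ have coefficients in $K$. Since $vM=vK$, we can scale them so that each $\ell_j(c)$ is either $0$ or of value $0$.

Let $\Lambda\subseteq\mathcal O_M$ be the $\mathcal O_K$-module generated by $1$ and the $\ell_j(c)$. It is finitely generated and torsion-free over a valuation ring, hence free. In any basis of $\Lambda$, some coordinate of $1$ is a unit, since otherwise $v1>0$. Rescaling this coordinate gives an $\mathcal O_K$-linear map $\theta:\Lambda\to\mathcal O_K$ with $\theta(1)=1$.

Extend $\theta$ to a $K$-linear map $M\to K$, and put $z=(\theta c_1,\dots,\theta c_r)$. Then $\ell_j(z)=\theta(\ell_j(c))$. This lies in $\mathcal O_K$, and it is $0$ whenever $\ell_j(c)=0$. ∎

**Proposition 4.3.** *Let $K$ satisfy (D$_{r+1}$), and let $M|K$ be an immediate extension in $\Omega$. Suppose that $a,b_1,\dots,b_r\in\Omega$ and $c\in M^r$ satisfy*
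$$v\Big(a-\sum c_ib_i\Big)>v\Big(a-\sum z_ib_i\Big)\qquad\text{for all }z\in K^r.\tag{1}$$
*Then $a=\sum\sigma(c_i)b_i$ for some $\sigma\in\operatorname{Aut}(\Omega/\widetilde K)$.*

*Proof.* By (1), $c\notin K^r$. So $M\ne K$, and $K$ is nontrivially valued. Put $k=\widetilde K$. Passing to the algebraic closure replaces the value group by its divisible hull and the residue field by its algebraic closure. Hence $\widetilde M|k$ is immediate, and so is $k(c)|k$.

Put $f=a-\sum b_iX_i$, and suppose that $f$ has no zero on $P(c/k)$. By Proposition 3.2, $vf$ has the constant finite value $\gamma=vf(c)$ there. Apply Lemma 4.1, and then apply Lemma 4.2 to the resulting $\ell_j$. We obtain $z\in K^r$ with $vf(z)\ge vf(c)$, contradicting (1). ∎

## 5. Proofs of Theorems 1, 2 and 3

### Proof of Theorem 2

**(i)⇒(ii), and the last assertion.** If $V$ has a valuation basis, it satisfies (C) by (V3).

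Suppose that $V$ has none. Choose $a,b_1,\dots,b_r\in V$ as in (V2), and put $W=\sum Kb_i$. Then $r+1\le n$ and $a\notin W$. Let $M$ be any maximal immediate extension of $K$, and embed it over $K$ in $\Omega\supseteq L$.

By Baur's theorem, $a$ has a best approximation $\sum c_ib_i$ in $MW$. Since $a$ has no best approximation in $W$, inequality (1) holds. By Proposition 4.3, the $K$-linearly independent elements $a,b_1,\dots,b_r$ of $V$ become linearly dependent over a $K$-isomorphic copy $\sigma M$ of $M$. So $V$ does not satisfy (C).

**(ii)⇒(iii)** is clear.

**(iii)⇒(i).** We extend the perturbation used in [BCK, Proposition 3.5] to several variables. Let $U\subseteq\widetilde K$ be a $K$-subspace of dimension $m$, where $1\le m\le n$. Multiplying $U$ by a nonzero element does not affect the existence of a valuation basis. So we may assume that $U$ has a basis $u_1=1,u_2,\dots,u_m$.

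Choose $\varepsilon_2,\dots,\varepsilon_m\in\Omega^\times$ whose values exceed all of $v\widetilde K$ and are rationally independent modulo $v\widetilde K$. Put
$$x_1=1,\qquad x_i=u_i+\varepsilon_i\quad(i\ge2),\qquad L=K(x_2,\dots,x_m).$$
Each $\varepsilon_i$ is algebraic over $L$, so $vL/vK$ has rational rank at least $m-1$.

Let $M$ be an immediate extension of $K$ in a valued extension of $L$. Then $v(LM)/vM$ also has rational rank at least $m-1$. By Abhyankar's inequality [EP, §3.4], $x_2,\dots,x_m$ are algebraically independent over $M$. Hence $L$ and $M$ are linearly disjoint over $K$, and $L|K$ satisfies (C).

By (iii), $V=\sum Kx_i$ has a valuation basis. The $K$-linear isomorphism $U\to V$ given by $u_i\mapsto x_i$ moves each element by a quantity whose value exceeds $v\widetilde K$. It therefore preserves values, and $U$ has a valuation basis. ∎

**Theorem 1** follows by applying (i)⇔(iii) for all $n$, together with the known implications (A)⇔(B)⇒(C).

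### Proof of Theorem 3

The implication (b)⇒(a) is trivial. Also (a)⇒(c), because linearly disjoint extensions are algebraically independent.

**(c)⇒(b).** The extension $\widetilde K|K$ is vs-defectless. By (V3), $M$ is linearly disjoint from $\widetilde K$ over $K$; that is, $M|K$ is regular. By (c), the fields $\widetilde L$ and $M$ are algebraically independent over $K$ in every compositum. A regular extension is linearly disjoint from any extension that is algebraically independent from it [L, VIII, Theorem 4.12]. Thus $\widetilde L$ is linearly disjoint over $K$ from every copy of $M$. The last assertion of Theorem 2 gives (b).

**(a)⇒(d) and (e).** Write a nonzero element of $L\otimes_KM$ as $\sum b_i\otimes m_i$, with the $b_i$ valuation independent and all $m_i\neq0$. By (V3), its image in every compositum has value $\min_i(vb_i+vm_i)$. This proves (e).

Choose $\lambda_i\in K$ with $v(m_i-\lambda_i)>vm_i$. Then
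$$v\Big(\sum b_im_i-\sum b_i\lambda_i\Big)>v\Big(\sum b_im_i\Big).$$
Taking quotients, every nonzero element of the compositum has the form $b(1+\mu)$ with $b\in L$ and $v\mu>0$. This proves (d).

**If (a) fails, then (d) and (e) fail.** As in the proof of Theorem 2, there are $a,b_1,\dots,b_r\in L$ and $c\in M^r$ satisfying (1). Choose $\varepsilon\in\Omega^\times$ with $v\varepsilon>vL$. Then (1) also holds with $a+\varepsilon$ in place of $a$. Proposition 4.3 gives automorphisms $\sigma,\tau$ over $K$ with
$$a-\sum\sigma(c_i)b_i=0,\qquad a-\sum\tau(c_i)b_i=-\varepsilon.$$
The composita $L\cdot\sigma M$ and $L\cdot\tau M$ are therefore not isomorphic, and the second is not immediate over $L$. ∎

## 6. Proof of Theorem 4

Suppose that $\widehat K$ satisfies (D$_n$). Let $vK$ be cofinal in $vL$, so that $\widehat K$ is the closure of $K$ in $\widehat L$. Let $V\subseteq L$ have dimension at most $n$ and satisfy (C).

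Since $\widehat K|K$ is immediate, $\dim_{\widehat K}\widehat KV=\dim_KV$. Immediate extensions of $\widehat K$ are immediate over $K$, so $\widehat KV\subseteq\widehat L$ satisfies (C) over $\widehat K$. By Theorem 2, it has a $\widehat K$-valuation basis.

We conclude by density, as in [BCK, Theorem 4.5]. By cofinality, $V$ is dense in $\widehat KV$. By (V4), the valuation basis can therefore be chosen in $V$, and it is then a $K$-valuation basis of $V$. Together with (V3), this proves the restricted form of (ii), which implies the restricted form of (iii).

Conversely, assume the restricted form of (iii). Let $E$ be the algebraic closure of $\widehat K$. Let $U\subseteq E$ be a nonzero $\widehat K$-subspace of dimension $m\le n$. After scaling, it has a basis $u_1=1,u_2,\dots,u_m$.

A finite-dimensional Hausdorff topological vector space over a complete nontrivially valued field has the product topology [Bou, VI, §5, no. 2]. Hence there is $s\in K^\times$ such that $v(\sum\lambda_iu_i)\ge vs$ implies $v\lambda_i>0$ for all $i$. By scaling,
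$$v\Big(\sum\lambda_iu_i\Big)<vs+\min_iv\lambda_i\qquad\text{for all }0\ne\lambda\in\widehat K^m.\tag{2}$$

Give the rational function field $E'=E(t_2,\dots,t_m)$ the Gauss valuation. Put
$$x_1=1,\qquad x_i=u_i+st_i\quad(i\ge2),\qquad L=K(x_2,\dots,x_m).$$
The group $vK$ is cofinal in $vE'$. Hence it is cofinal in $vL$, and $L$ is dense in $\widehat K(x_2,\dots,x_m)$. Since $E'$ is algebraic over the latter field, $Lv|Kv$ has transcendence degree $m-1$. By Abhyankar's inequality, $x_2,\dots,x_m$ remain algebraically independent over every immediate extension of $K$. So $L|K$ satisfies (C).

By assumption, $\sum Kx_i$ has a valuation basis. By (2), the map $u_i\mapsto x_i$ preserves values, so $\sum Ku_i$ has a $K$-valuation basis. By (V3), this is a $\widehat K$-valuation basis of $U$. ∎

## 7. Proof of Theorem 5

The constructions in (b) and (c) build on Delon's example of an algebraically maximal field that is not defectless, which uses an element $x^p+ty^p$; see [Ku2, Example 3.1]. The polynomials $X^p-\pi X-s$ in (c) are of the kind used in [Ku2].

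### Part (a)

If $K(a)|K$ is a proper immediate algebraic extension, then $a$ has no best approximation in $K$. By (V1), (D$_2$) fails.

Conversely, suppose that (D$_2$) fails. By (V2) and scaling, some $a\in\widetilde K$ has no best approximation in $K$. Thus $a$ is a limit of a pseudo-Cauchy sequence in $K$ with no limit in $K$. Since $a$ is algebraic, the sequence is of algebraic type, and so $K$ has a proper immediate algebraic extension [Ka, Theorems 2 and 3].

### Part (b)

Let $k=\mathbb F_p(u_1,\dots,u_n)$ be a rational function field, and let $M=k((t))$. Since $k(t)$ is countable, we can choose $x_1,\dots,x_n\in M$ algebraically independent over it. Put
$$s=u_1x_1^p+\dots+u_nx_n^p,$$
and let $K$ be the relative separable closure of $k(t,s)$ in $M$. Then $M=\widehat K$, and $u_1,\dots,u_n,t,s$ is a $p$-basis of $K$.

The elements $u_1^{1/p},\dots,u_n^{1/p},s^{1/p}$ are linearly independent over $K$ and linearly dependent over $M$. By (V3), (D$_{n+1}$) fails.

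To prove (D$_n$), let $w_1,\dots,w_m\in\widetilde K$ be $K$-linearly independent, with $m\le n$. It suffices to show that they are $M$-linearly independent. Indeed, their $M$-span has a valuation basis by Baur's theorem, and density and (V4) allow us to move this basis into their $K$-span.

Suppose instead that, after renumbering, $w_m=\sum_{i<m}f_iw_i$ with $f_i\in M$. Then $m\geq2$, and this relation shows that $E=K(f_1,\dots,f_{m-1})$ satisfies
$$\operatorname{trdeg}E|K\le m-2\le n-2.$$
The extension $E|K$ is not regular, while $K$ is relatively separably closed in $E$. Hence $E|K$ is not separable, and the $p$-basis $u_1,\dots,u_n,t,s$ of $K$ is $p$-dependent in $E$.

The elements $u_1,\dots,u_n,t$ are $p$-independent in $M$, and so also in $E$. Consequently
$$s=\sum_\mu e_\mu^p\,\mu\qquad\text{with }e_\mu\in E,$$
where $\mu$ runs over the monomials in $u_1,\dots,u_n,t$ with all exponents less than $p$. Such an expansion is unique in $M$, so $x_i=e_{u_i}\in E$ for all $i$. This gives $\operatorname{trdeg}E|K\ge n-1$, a contradiction.

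### Part (c)

In characteristic $p$, let $F=\mathbb F_p(u)(t^{1/m}:m\ge1)$ with the $t$-adic valuation, and put $\pi=t$. In characteristic $0$, let $F=\mathbb Q(p^{1/m}:m\ge1)(u)$ with the Gauss extension of the $p$-adic valuation, and put $\pi=p$. The roots are chosen compatibly, and we normalize $v\pi=p$. In both cases $F$ is countable, $vF=\mathbb Q$, and $Fv=\mathbb F_p(\bar u)$ with $\bar u$ transcendental.

Enumerate the nonzero polynomials in $F[Z_1,Z_2]$ as $g_1,g_2,\dots$, and put $\gamma_j=1-1/j$. We construct points $e_j\in F^2$ such that the bidiscs
$$B_j=\{z\in\Omega^2:v(z_i-e_{j,i})\ge\gamma_j\text{ for }i=1,2\}$$
decrease, and $g_j$ has no zero on $B_{j+1}$.

Start with $e_1=(0,0)$. Given $e_j$, take $d\in F$ with $vd=\gamma_j$. Scale $g_j(e_j+dZ)$ to have integral coefficients and nonzero reduction. Since $Fv$ is infinite, this reduction is nonzero at the residue of some $w\in\mathcal O_F^2$. Then $e_{j+1}=e_j+dw$ works, because $\gamma_{j+1}>\gamma_j$.

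It follows that **the two coordinates of every point of $\bigcap_jB_j$ are algebraically independent over $F$.**

Maximal fields are spherically complete [Ka, Theorem 4]. So there is a point $(x,y)\in\bigcap_jB_j$ with coordinates in a maximal immediate extension of $F$. Put $s=x^p+uy^p$, and let $K\subseteq\Omega$ be a maximal immediate *algebraic* extension of $F(s)$. Then $K$ is algebraically maximal, $K|F$ is immediate, and $\operatorname{trdeg}K|F\le1$.

Choose $a,b\in\mathcal O$ with
$$a^p-\pi a=s,\qquad b^p-\pi b=u.$$
The extension $L=K(a,b)$ is separable over $K$, of degree at most $p^2$. The residue of $b$ is $\bar u^{1/p}\notin Kv$. Hence $1,b$ are $K$-valuation independent, and $[Lv:Kv]\ge p$.

The ring $\mathcal O/\pi\mathcal O$ has characteristic $p$, so
$$(a-x-by)^p\equiv s-x^p-uy^p=0\pmod{\pi\mathcal O}.$$
Thus $v(a-x-by)\ge1$, and therefore $v(a-e_{j,1}-be_{j,2})\ge\gamma_j$ for every $j$.

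Suppose that $a$ has a best approximation $x'+by'$ with $x',y'\in K$. Then $v(a-x'-by')\ge\gamma_j$ for every $j$, and so
$$v\big((x'-e_{j,1})+b(y'-e_{j,2})\big)\ge\gamma_j\qquad\text{for every }j.$$
By the valuation independence of $1,b$, we get $(x',y')\in\bigcap_jB_j$. This contradicts $\operatorname{trdeg}K|F\le1$.

By (V1), $L|K$ does not satisfy (A). The field $K$ is algebraically maximal, hence henselian, so $L|K$ has nontrivial defect [BCK, Proposition 3.1]. By Ostrowski's lemma the defect is a power of $p$. Since $[Lv:Kv]\ge p$ and $[L:K]\le p^2$, the degree is $p^2$ and the defect is $p$.

Finally, $K$ is relatively algebraically closed in each of its immediate extensions $M$. So the minimal polynomial of a primitive element of $L|K$ remains irreducible over $M$. Hence $L|K$ satisfies (C). ∎

**Remark 7.1.** By [BCK, Theorem 4.4] and the necessity part of Theorem 1, every member of an elementary class satisfying (P1)–(P3) is henselian and defectless. Delon's example is a relatively algebraically closed subfield of $\mathbb F_p((t))$ which is not defectless and over which $\mathbb F_p((t))$ is immediate. By (P3), no such class contains $\mathbb F_p((t))$, or any valued field elementarily equivalent to it. All these fields are henselian and defectless, so Theorem 1 applies to them.
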